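\documentclass[aps,pra,reprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\add}{a_{\rm dd}}

\begin{document}

\title{Heating promotes stripes in quasi-two-dimensional tilted dipoles with or without a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Motivated by the numerical finding that heating can modulate a box-trapped, quasi-two-dimensional gas of tilted dipoles at fixed atom number [arXiv:2606.13502 (2026)], we determine analytically when this effect occurs. It was seen for particular parameters and was linked to the presence of a condensate. For weak coupling and large tilt, we derive a free-energy functional of the \textit{total} density that keeps all axial modes and needs no condensate, no momentum cut-off and no fitted thermal term. We prove that its entropy is strictly convex in the density at every temperature. Heating therefore favors every modulated profile over the uniform one, whatever the order of the transition, and every stable uniform state of the infinite layer becomes unstable towards stripes at a unique temperature. A related inequality holds in a box. Well below the axial level spacing, the critical scattering length grows as $T^{9/4}$, with a coefficient given in closed form. At still lower temperatures, critical fluctuations reverse the shift of a continuous transition, which makes the stripes reentrant.
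\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Confined dipolar Bose gases can develop density modulations while remaining superfluid~\cite{chomaz}. Tilting the dipoles towards the plane of a flat trap selects stripes, which have now been observed~\cite{he,chandra}, including in the quasi-two-dimensional (quasi-2D) regime~\cite{he}. These gases respond to temperature in an unusual way, since heating can create the modulation~\cite{baena23}. The accepted explanation rests on the temperature-dependent extended Gross-Pitaevskii equation (TeGPE)~\cite{aybar,baena23,baena24,he25}. Its thermal term acts as a focusing nonlinearity at fixed \textit{condensate} number.

The starting point of this work is Ref.~\cite{source}, where S\'anchez-Baena adapted the TeGPE to a quasi-2D box and found that heating also promotes modulations at fixed \textit{total} atom number. That result is numerical and concerns specific configurations. Its thermal term uses a momentum cut-off set by the box. To avoid imaginary frequencies, the term is evaluated at a smaller tilt than the one simulated, and is then fitted and extrapolated in density. The method does not extend to the infinite layer, which has no condensate at $T>0$. Since stripes melt on heating in infinite, strictly 2D models~\cite{shen,bombin19}, Ref.~\cite{source} ascribed the opposite behavior in the box to the condensate.

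Other recent studies are numerical as well. Reference~\cite{kusch} solves the TeGPE for harmonically trapped tilted dipoles with a fitted thermal term, and finds that heating moves the transition to larger scattering lengths. Monte Carlo simulations show ordering upon heating in a finite cigar-shaped cloud~\cite{bombin25} and in strongly correlated layers of molecules~\cite{zampronio}. In an infinite tube they show melting at high temperature, and are compatible with promotion at lower temperature without settling the question~\cite{baena26}. To our knowledge, it has not been established whether promotion is general in the dilute quasi-2D gas, whether it is monotonic in temperature, or whether it survives in the thermodynamic limit.

Here we answer these three questions for weak coupling and large tilt. We combine the density-phase description of quasicondensates~\cite{popov,mora} with an expansion about the point where the mean-field interaction vanishes. Such expansions were used at zero temperature for mixtures in Ref.~\cite{petrov} and for dipolar layers in Ref.~\cite{zin}. The free-energy functional is obtained by perturbation theory in a small parameter, and the inequalities that follow are exact properties of that functional. Section~\ref{sec:theory} derives the functional, Sec.~\ref{sec:results} contains the results, and Sec.~\ref{sec:conclusions} discusses their scope.

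\section{\label{sec:theory}Theory}

\subsection{\label{sec:regime}Quasi-2D regime without a condensate}

We consider bosons of mass $m$, scattering length $a$ and dipole length $\add$, held by a harmonic trap of frequency $\omega$ along $z$. The $x$-$y$ plane is either infinite or bounded by a box. The dipoles lie in the $x$-$z$ plane at an angle $\alpha<90^\circ$ from the $z$ axis. We set $\hbar=m=\omega=k_B=1$, so that the oscillator length is one, and write ${\bf r}=(x,y)$, ${\bf k}=(k_x,k_y)$ and $k=|{\bf k}|$. With $r_0=12\pi\add$, the interaction in momentum space is
\begin{equation}
V=4\pi(a-\add)+r_0\frac{(k_x\sin\alpha+k_z\cos\alpha)^2}{k^2+k_z^2}.
\label{V}
\end{equation}
Atoms in the oscillator ground state $\chi_0(z)$ have the long-wavelength coupling
\begin{equation}
g=\sqrt{8\pi}\,\left[a+\add(3\cos^2\alpha-1)\right].
\label{g}
\end{equation}

To avoid any reference to a condensate, we write the field in the functional integral as
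\begin{equation}
\psi=e^{i\theta({\bf r})}\left[\Big(n({\bf r})-\!\int\! dz\,|\varphi|^2\Big)^{1/2}\chi_0(z)+\varphi({\bf r},z)\right],
\label{param}
\end{equation}
with $\varphi$ orthogonal to $\chi_0$. Then $n=\int dz\,|\psi|^2$ is the total column density, thermal atoms included. The action contains $\theta$ only through its derivatives. The infrared divergence of $\langle\theta^2\rangle$, which destroys the condensate, therefore does not enter the free energy~\cite{popov,mora}.

Our small parameter is the dipole length in oscillator units, $\epsilon=\add$. We take $\epsilon\to0$ with the temperature $T$ and the product $n\add$ fixed, and with
\begin{equation}
\cos^2\alpha=O(\epsilon^{1/2}),\qquad g=O(\epsilon^2).
\label{regime}
\end{equation}
The first condition means a large tilt. The second places the gas in the range where the stripe transition occurs, as shown below. For $\cos^2\alpha\gg\epsilon$ it gives $a\simeq\add(1-3\cos^2\alpha)<\add$, which is the strongly dipolar regime. Neither $T$ nor $n\add$ has to be small compared with the axial level spacing. After rescaling $\psi$ by the square root of the mean density, the action is proportional to that density. Each additional loop thus costs a factor $1/n=O(\epsilon)$.

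\subsection{\label{sec:zero}Zero temperature}

A slowly varying profile has the extended Gross-Pitaevskii energy
\begin{align}
\mathcal E[n]={}&\int d{\bf r}\left[\frac{(\nabla n)^2}{8n}+e(n)\right]\nonumber\\
&+\frac12\int\frac{d{\bf k}}{(2\pi)^2}V_{\rm 2D}({\bf k})\,|n_{\bf k}|^2,
\label{E}
\end{align}
with $n=0$ on the walls if there is a box. The term $e(n)$ is the zero-point energy of the excitations~\cite{zin,baena25}. Our main results do not depend on its form. Averaging Eq.~(\ref{V}) over $\chi_0$ gives~\cite{ticknor}
\begin{equation}
V_{\rm 2D}=g+\frac{r_0}{2}J(k)\left(\frac{k_x^2}{k^2}\sin^2\alpha-\cos^2\alpha\right),
\label{V2D}
\end{equation}
where
\begin{align}
J(k)&=k\,e^{k^2/2}\,{\rm erfc}(k/\sqrt2)\nonumber\\
&=\sqrt{\frac2\pi}\left[1-\int_0^\infty dt\;t\,e^{-kt-t^2/2}\right].
\end{align}
The second form shows that $J$ is increasing and concave. At small $k$, $J\simeq k$.

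The stiffness of the uniform state against a density wave is
\begin{equation}
K({\bf k})=\frac{k^2}{4n}+V_{\rm 2D}({\bf k})+e''(n).
\label{K}
\end{equation}
At fixed $k$ it is smallest for $k_x=0$. Along that axis it is strictly convex in $k$ and initially decreasing. Its minimum $K_q$ is therefore reached only at ${\bf k}=\pm q\hat{\bf y}$, with $q>0$. To leading order,
\begin{equation}
q=nr_0\cos^2\alpha,\qquad K_q=g+e''(n)-\frac{q^2}{4n}.
\label{q}
\end{equation}
The roton instability occurs at $K_q=0$. Since $q=O(\epsilon^{1/2})$ and $e=O(1)$, this requires $g=O(\epsilon^2)$, as assumed. For stripes of wave number $q$, all terms of Eq.~(\ref{E}) are then at most of order one per unit area. The mean-field potential is $O(\epsilon)$, so the deformation of $\chi_0$ is negligible.

\subsection{\label{sec:finite}Finite temperature}

Thermal excitations have momenta of order one, much larger than $q$. We can thus integrate them out at a fixed, locally uniform density $n$. For these modes Eq.~(\ref{regime}) allows us to replace $V$ by its value at $\alpha=90^\circ$ and $a=\add$,
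\begin{equation}
V_*=r_0\frac{k_x^2}{k^2+k_z^2}\ge0 .
\label{Vstar}
\end{equation}
The actual values of $\alpha$ and $a$ are kept in Eq.~(\ref{E}), where they matter at leading order. The errors of both steps are estimated in Appendix~\ref{app:errors}.

Because $V_*$ vanishes at ${\bf k}=0$, the field $\sqrt n\,\chi_0$ is stationary for every $n$, with the same axial shape and the same chemical potential $1/2$. To linear order, Eq.~(\ref{param}) is a linear change of variables about this field. The Gaussian fluctuations therefore obey the usual Bogoliubov-de Gennes equations~\cite{baillie}, which read
\begin{equation}
E\,f_+=(h+2nW)f_-,\qquad E\,f_-=h\,f_+ .
\end{equation}
Here $f_\pm(z)$ are the sum and difference of the Bogoliubov amplitudes, and
\begin{align}
h&=\tfrac12\left(k^2-\partial_z^2+z^2-1\right),\\
W(z,z')&=\frac{r_0k_x^2}{2k}\,\chi_0(z)\,e^{-k|z-z'|}\,\chi_0(z').
\label{W}
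\end{align}
The operator $W$ is bounded, and it is nonnegative because $V_*\ge0$. The squared energies $E_j^2({\bf k})$, with $j=0,1,\dots$, are the eigenvalues of
\begin{equation}
M(n)=h^2+nB,\qquad B=2h^{1/2}Wh^{1/2}\ge0 .
\label{M}
\end{equation}
All couplings between axial modes are retained. The min-max principle gives $E_j\ge k^2/2+j$, so the spectrum is real at every density.

The zero-point part of the Gaussian integral is already contained in $e(n)$. Adding the thermal part, we obtain
\begin{align}
F_T[n]&=\mathcal E[n]+\int d{\bf r}\,f\big(n({\bf r}),T\big),
\label{F}\\
f(n,T)&=T\int\frac{d{\bf k}}{(2\pi)^2}\Tr\ln\left(1-e^{-\sqrt{M(n)}/T}\right).
\label{f}
\end{align}
No cut-off is needed, since the bound on $E_j$ implies
\begin{equation}
0\ge f(n,T)\ge-\frac{T^2}{2\pi}\sum_{j\ge0}{\rm Li}_2(e^{-j/T})>-\infty .
\end{equation}
By dominated convergence, $f$ is continuous for $n\ge0$. It depends on density only through $n\add$, so it is of the same order as the terms of Eq.~(\ref{E}). The neglected terms are $O(\epsilon^{1/2})$ per unit area, up to logarithms.

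Equilibrium profiles minimize $F_T$ at fixed total number $N=\int d{\bf r}\,n$. The minimization is over a temperature-independent class of quasi-2D profiles, for instance those with $n\add$ below a fixed bound. This excludes much denser three-dimensional droplets, with respect to which a layer with $a<\add$ can be metastable.

\section{\label{sec:results}Results}

\subsection{\label{sec:convex}Convexity of the entropy}

The effect of temperature is governed by
\begin{equation}
\Theta(n,T)=-\partial_n^2f(n,T).
\end{equation}
We show that, for all $n>0$ and $T>0$,
\begin{equation}
\Theta>0,\qquad \frac{\partial}{\partial T}\frac{\Theta}{T}>0 .
\label{main}
\end{equation}

The key property is that $M$ is linear in $n$ and independent of $T$, which lets us use the standard convexity argument for trace functions~\cite{carlen}. Let $x_i=E_i^2$, and let $B_{ij}$ be the matrix elements of $B$ in the eigenbasis of $M$. Perturbation theory gives $\partial_nx_i=B_{ii}$ and $\partial_n^2x_i=2\sum_{j\ne i}|B_{ij}|^2/(x_i-x_j)$. Hence, for a smooth and rapidly decaying function $\Psi$,
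\begin{equation}
\partial_n^2\Tr\Psi(M)=\sum_{i,j}\frac{\Psi'(x_i)-\Psi'(x_j)}{x_i-x_j}\,|B_{ij}|^2 ,
\end{equation}
where the quotient means $\Psi''(x_i)$ if $x_i=x_j$. Applying this to Eq.~(\ref{f}) yields
\begin{equation}
\frac{\Theta}{T}=\int\frac{d{\bf k}}{(2\pi)^2}\sum_{i,j}\frac{p(x_j)-p(x_i)}{x_i-x_j}\,|B_{ij}|^2 ,
\label{Theta}
\end{equation}
with
\begin{equation}
p(x)=\frac{N_B(E)}{2TE},\qquad N_B(E)=\frac{1}{e^{E/T}-1},
\end{equation}
and $E=\sqrt x$. Appendix~\ref{app:conv} proves that Eq.~(\ref{Theta}) converges.

The function $p$ is strictly decreasing, so every quotient in Eq.~(\ref{Theta}) is positive. Since $B\ne0$ whenever $k_x\neq0$, it follows that $\Theta>0$. For the second inequality, define $\beta(t)=t/(e^t-1)$. Then
\begin{equation}
\partial_Tp=\frac{-\beta'(E/T)}{2T^2E}.
\end{equation}
The function $\beta$ is strictly decreasing, and
\begin{equation}
\beta''(t)=\frac{(t/2)\coth(t/2)-1}{2\sinh^2(t/2)}>0 .
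\end{equation}
Thus $\partial_Tp$ is a product of positive, strictly decreasing functions of $E$. Every quotient in Eq.~(\ref{Theta}) then has a positive temperature derivative, which proves Eq.~(\ref{main}).

Two consequences follow. First, the entropy density $s=-\partial_Tf$ is strictly convex in the total density,
\begin{equation}
\partial_n^2s=\partial_T\Theta>\Theta/T>0 .
\label{sconvex}
\end{equation}
Second, $\Theta(n,T)\le T\,\Theta(n,1)$ for $T\le1$, and the opposite inequality holds for $T\ge1$. Therefore $\Theta$ increases continuously and strictly from zero to infinity with $T$.

\subsection{\label{sec:infinite}Infinite system}

Consider any nonuniform periodic profile $n({\bf r})$ with mean $\bar n$. Let $\Delta F(T)$ be its free energy per unit area minus that of the uniform state of density $\bar n$. Since $\mathcal E$ does not depend on $T$, Eq.~(\ref{sconvex}) and Jensen's inequality give
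\begin{equation}
\frac{d\,\Delta F}{dT}=s(\bar n,T)-\overline{s\big(n({\bf r}),T\big)}<0 ,
\label{jensen}
\end{equation}
where the long bar is a spatial average. Heating at fixed total density thus favors \textit{every} modulated profile, whatever its shape, period or contrast. A profile that lies at or below the uniform state at one temperature lies strictly below it at all higher temperatures. In particular, at a discontinuous transition the modulated phase is on the hot side.

The transition is also always reached. The second variation of Eq.~(\ref{F}) about a uniform state of density $n$ is $K({\bf k})-\Theta(n,T)$. If that state is stable at zero temperature, so that $K_q>0$, the equation
\begin{equation}
\Theta(n,T_s)=K_q
\label{Ts}
\end{equation}
has exactly one solution. The uniform state is linearly stable below $T_s$ and unstable above it. The first unstable modes are ${\bf k}=\pm q\hat{\bf y}$, which are stripes along the in-plane projection of the dipoles. Both $n^2\Theta$ and $n^2K_q$ remain finite as $\epsilon\to0$. Hence $T_s$ does too, and it lies within the range of the expansion.

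Together, Eqs.~(\ref{jensen}) and (\ref{Ts}) show that there is a single temperature $T_m$, with $0\le T_m\le T_s$, such that the uniform state minimizes $F_T$ for $T<T_m$ and fails to do so for every $T>T_m$. This is our main result. It holds in the thermodynamic limit, where the condensate fraction is zero.

The state above $T_m$ is not a macroscopic phase separation, by the argument of Ref.~\cite{spivak}. Suppose that two phases with density difference $\delta n$ are arranged in slabs parallel to $x$, with a large period $d$. By Eq.~(\ref{V2D}), the free energy per area changes by $[C-r_0\cos^2\!\alpha\,\delta n^2\ln d/(2\pi)]/d$, where $C$ stays bounded as $d$ grows. This is negative for large enough $d$.

Equation~(\ref{Ts}) can also be read as a shift of the scattering length $a_c$ below which the uniform state is unstable. From Eqs.~(\ref{g}) and (\ref{q}),
\begin{equation}
a_c(T)-a_c(0)=\frac{\Theta(n,T)}{\sqrt{8\pi}} .
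\label{ac}
\end{equation}
By Eq.~(\ref{main}), this shift is positive at every density, and even its ratio to $T$ increases with $T$.

The same function can be measured before the transition is reached. Modes with $k\sim q$ have energies far below $T$, so equipartition gives the structure factor
\begin{equation}
S({\bf k})=\frac{T}{n\,[K({\bf k})-\Theta(n,T)]} .
\label{S}
\end{equation}
Thus $S({\bf k})/T$ grows on heating, whereas it would be constant for a temperature-independent spectrum.

\subsection{\label{sec:box}Box trap}

A box has no uniform state to compare with, but convexity still fixes the direction of the change. Let $n_1$ and $n_2$ be equilibrium profiles with the same $N$ at temperatures $T_1<T_2$, and define
\begin{equation}
\Phi(n)=f(n,T_1)-f(n,T_2).
\end{equation}
This function is strictly convex, because $\Phi''=\Theta(n,T_2)-\Theta(n,T_1)>0$. Adding the inequalities $F_{T_1}[n_1]\le F_{T_1}[n_2]$ and $F_{T_2}[n_2]\le F_{T_2}[n_1]$ cancels the energies and leaves
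\begin{equation}
\int d{\bf r}\,\Phi(n_2)\ge\int d{\bf r}\,\Phi(n_1).
\label{box}
\end{equation}
Equality requires both profiles to be minimizers at both temperatures.

At fixed $N$, the integral in Eq.~(\ref{box}) measures inhomogeneity. For a nearly flat profile it equals a constant plus a positive multiple of the variance. By Jensen's inequality, it strictly decreases under any averaging that mixes regions of different density. The hotter equilibrium profile is therefore never a smoothed version of the colder one. Heating may create stripes, or merge them into fewer and denser ones, and both trends appear in the simulations of Ref.~\cite{source}. The argument uses no property of $\mathcal E$, so it holds for any aspect ratio of the box. It also holds if $\mathcal E$ is replaced by the full three-dimensional energy functional.

\subsection{\label{sec:low}Low temperatures}

For $T\ll1$ only the lowest branch is populated. Its dispersion is
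\begin{equation}
E_0^2\simeq\frac{k^4}{4}+b\,k\,k_x^2,\qquad b=\frac{nr_0}{2}.
\label{E0}
\end{equation}
Appendix~\ref{app:low} evaluates Eq.~(\ref{f}) for this branch, with the result
\begin{equation}
f=-c_1\frac{T^{9/4}}{b^{1/2}}+c_2\frac{T^{7/3}}{b^{2/3}}+O(T^{11/4}),
\label{flow}
\end{equation}
where
\begin{align}
c_1&=\frac{2^{1/4}\,\Gamma(1/8)\,\Gamma(5/4)\,\zeta(9/4)}{4\pi^{3/2}\,\Gamma(5/8)}\simeq0.371,\\
c_2&=\frac{2\,\Gamma(5/6)\,\zeta(7/3)}{3\pi^{3/2}}\simeq0.191 .
\end{align}
Equation~(\ref{ac}) becomes
\begin{equation}
a_c(T)-a_c(0)\simeq\frac{1}{\sqrt{8\pi}\,n^2}\left[\frac{3c_1T^{9/4}}{4\,b^{1/2}}-\frac{10c_2T^{7/3}}{9\,b^{2/3}}\right].
\label{aclow}
\end{equation}
The first term comes from soft modes that propagate almost perpendicular to the dipoles, with $k\sim T^{1/2}$. The second comes from the other directions, where $k\sim T^{2/3}$. The two exponents are close, so both terms should be kept. These momenta must exceed those of the profile, which requires $T\gg\epsilon$ for the first term and $T\gg\epsilon^{3/4}$ for the second.

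Some lower bound on $T$ is unavoidable, because the effect changes sign for $T\sim q^2\sim\epsilon$. To show this, we include the fluctuations of the stripe amplitude near a continuous transition. We write the density as
\begin{equation}
n\left[1+\rho+\left(Ae^{iqy}+A_2e^{2iqy}+{\rm c.c.}\right)\right],
\end{equation}
with slowly varying $\rho$, $A$ and $A_2$. For $k\ll1$, Eq.~(\ref{K}) reads
\begin{equation}
K({\bf k})=K_q+\frac{(k-q)^2}{4n}+\frac{q\tan^2\alpha}{2n}\frac{k_x^2}{k}.
\end{equation}
At threshold, both $\rho$ and $A_2$ thus have the stiffness $w=q^2/(4n)$. Let $t_3=ne'''/w$ and $t_4=n^2e''''/w$. Expanding Eq.~(\ref{E}) to fourth order in $A$ gives the energy density, divided by $n^2$, as
\begin{align}
&K_q|A|^2+\frac{|\partial_yA|^2+2\tan^2\!\alpha\,|\partial_xA|^2}{4n}\nonumber\\
&+w\Big[\tfrac12\rho^2+|A_2|^2+(t_3-1)\rho|A|^2\nonumber\\
&\qquad+(t_3-3)\,{\rm Re}(A^2A_2^*)+\left(1+\tfrac14t_4\right)|A|^4\Big].
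\end{align}
We eliminate $A_2$ and $\rho$, imposing $\overline\rho=0$ to fix the total density. The quartic terms become $u|A|^4+\lambda\big(\overline{|A|^2}\big)^2$, with
\begin{align}
\lambda&=\tfrac12w\,(t_3-1)^2,\\
u&=w\left[1+\tfrac14t_4-\tfrac14(t_3-3)^2\right]-\lambda .
\end{align}
Stripes emerge continuously when $u>0$. For the form $e\propto n^{5/2}$ used in Refs.~\cite{source,baena25}, $t_4=-t_3/2$ and $u=w(6t_3-7)(2-t_3)/8$, which is positive for $7/6<t_3<2$.

In the thermodynamic limit the $\lambda$ term simply replaces $K_q$ by $K_q+2\lambda\langle|A|^2\rangle$. What remains is an anisotropic $|A|^4$ model. The stripes therefore have algebraic order and melt through a Berezinskii-Kosterlitz-Thouless (BKT) transition, as is known for tilted dipolar fermions~\cite{wu}.

We use the following result of Ref.~\cite{prs}. Take a weakly coupled classical field with energy density $D|\nabla\phi|^2-\mu|\phi|^2+U|\phi|^4/2$ and ultraviolet cut-off $k_*$. Its BKT transition lies at
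\begin{equation}
\langle|\phi|^2\rangle=\frac{T\,[L+O(1)]}{4\pi D},\qquad \mu=\frac{UT\,[L+O(1)]}{2\pi D},
\end{equation}
where $L=\ln[D^2k_*^2/(UT)]$. In our case $\phi=nA$ and $U=2u/n^2$. An area-preserving rescaling of the axes gives $D=\tan\alpha/(2\sqrt2\,n)$. For $T\gtrsim q^2$ the cut-off is set by $Dk_*^2\sim w$, so that $L=\ln(n\tan\alpha/T)+O(1)$. The transition is then at $K_q=-(4u+2\lambda)\langle|A|^2\rangle$, that is,
\begin{equation}
a_c(T)-a_c(0)\simeq-\frac{(2u+\lambda)\,T}{2\pi^{3/2}\,n\tan\alpha}\,\ln\frac{n\tan\alpha}{T}.
\label{melt}
\end{equation}
Appendix~\ref{app:errors} shows that, for $T\sim q^2$, the other thermal terms are smaller by a factor $1/L$. The logarithm is due to thermal rotons, whose large density fluctuations were discussed in Ref.~\cite{boudjemaa}.

The shift in Eq.~(\ref{melt}) is negative, and a local thermal potential such as Eq.~(\ref{f}) misses it. Since $b\simeq q\tan^2\alpha/2$, the positive shift of Eq.~(\ref{aclow}) overtakes it at
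\begin{equation}
T_\times\sim q^2L^{4/5}.
\end{equation}
A gas with $a$ slightly below $a_c(0)$ is thus striped at zero temperature, melts when first heated, and forms stripes again above a temperature of order $T_\times$. At $T$ of order one, the critical correction is smaller than Eq.~(\ref{ac}) by a factor of order $\epsilon^{5/4}L$. There, Eq.~(\ref{Ts}) gives the BKT line of the stripes wherever the transition is continuous.

\section{\label{sec:conclusions}Conclusions}

We have shown that the thermal promotion of modulations found for specific configurations in Ref.~\cite{source} is a general property of weakly coupled quasi-2D dipoles at large tilt. It follows from the convexity of the entropy in the total density. It is monotonic in temperature, applies to transitions of either order, and takes place in the infinite layer, so it does not require a condensate. The thermal functional of Eq.~(\ref{f}) is real and finite without cut-offs or fits. We have also obtained its low-temperature form, and the scale $T_\times$ below which a continuous transition shifts the other way.

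The theory is asymptotic. Its derivation is perturbative, and is not a rigorous bound on the many-body problem. It requires $q\ll1$, and a population of excited axial modes much smaller than $n$, which means $T^2\ll n$. It therefore does not describe the final melting at high temperature, or the strictly 2D systems of Refs.~\cite{shen,bombin19}. Nor does it cover harmonic in-plane traps, where heating moves a finite fraction of the atoms out of the dense region.

The density and confinement quoted in Ref.~\cite{he} give $\epsilon\simeq0.013$ and $T\simeq0.75$, with $q\simeq0.4$ at $\alpha=70^\circ$ and $q\simeq0.1$ at $80^\circ$. A box-trapped version of that experiment would be close to our regime, and could test Eq.~(\ref{S}). For the heating sequence of Ref.~\cite{source}, $\epsilon\simeq0.027$ but Eq.~(\ref{q}) gives $q\simeq0.9$, so we claim only qualitative agreement there. A quantitative comparison would need the next orders of the expansion, which include the thermal depletion of the axial ground state.

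\appendix

\section{\label{app:errors}Accuracy of the free-energy functional}

We split $n$ and $\theta$ into slow and fast parts at the momentum $\Lambda=\epsilon^{1/4}$, so that $q\ll\Lambda\ll1$. The gapped field $\varphi$ is counted as fast. The estimates below refer to the profile-dependent part of the free energy per unit area, at fixed $T$ and $n\add$, and omit logarithms. We denote the polar angle of ${\bf k}$ by $\vartheta$.

\textit{Higher loops.} These carry a factor $1/n=O(\epsilon)$. The phase enters the vertices only through its derivatives. The long-wavelength density fluctuations are
\begin{align}
\frac{\langle\delta n^2\rangle}{n^2}&\simeq\frac Tn\int\frac{d{\bf k}}{(2\pi)^2}\frac{1}{k^2/4+bk\cos^2\vartheta}\nonumber\\
&=\frac{T}{\pi n}\int\frac{dk}{\sqrt{k^2/4+bk}} .
\label{dn}
\end{align}
This integral converges at $k=0$, so no infrared enhancement compensates the factor $1/n$. Ultraviolet divergences are removed by the usual temperature-independent renormalization of the interaction.

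\textit{Replacement of $V$ by $V_*$.} The exact difference is
\begin{equation}
V-V_*=\sqrt{2\pi}\,g+r_0\frac{k_xk_z\sin2\alpha-(k^2+k_x^2)\cos^2\alpha}{k^2+k_z^2}.
\end{equation}
After multiplication by $n$, the part even in $k_z$ is $O(\epsilon^{1/2})$. The odd part is $O(\epsilon^{1/4})$, but by parity it contributes only at second order. Both are small compared with the gap of the excited branches. On the lowest branch at small $k$, the main change is the addition of $ng-qk/2$ to the denominator in the first line of Eq.~(\ref{dn}). For $k>\Lambda$ this is much smaller than $k^2/4$, so every fast mode remains stable. By the convergence of Eq.~(\ref{dn}), the resulting change of the free energy is $O(\epsilon^{1/2})$.

\textit{Gradients.} The profile varies on lengths of at least $\epsilon^{-1/2}$. The relative correction to the contribution of a fast mode is $O(\epsilon/k^2)$ on the lowest branch and $O(\epsilon)$ on the others. The sum over modes is $O(\epsilon)$.

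\textit{Slow modes.} There are $O(\Lambda^2)$ such modes per unit area, each contributing $O(T)$. Extending Eq.~(\ref{f}) down to $k=0$, and treating the slow field at its saddle point, thus cause errors $O(T\Lambda^2)=O(\epsilon^{1/2})$. Their singular effect near a continuous transition is the one computed in Sec.~\ref{sec:low}.

\textit{Dilute regions.} Near a wall or between isolated stripes, $n$ need not be large. The gas there is almost ideal, with a chemical potential within $O(\epsilon)$ of the bottom of the lowest band. Its free energy is $f(0,T)+O(\epsilon)$, in agreement with Eq.~(\ref{F}).

Finally, we estimate the terms omitted from Eq.~(\ref{melt}). For $T\sim q^2$ we measure $y$ in units of $1/q$, $x$ in units of $\tan\alpha/q$, and imaginary time in units of $1/q^2$. To leading order, the action of the slow modes becomes $G^{-1}$ times an action with coefficients of order one, where $G=q^2/(n\tan\alpha)\ll1$. One-loop thermal corrections to $K_q$ are therefore $O(wG)$ unless a momentum integral diverges.

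In the scaled variables, the thermally occupied region near $k_y=0$ has a width of order $|k_y|^{-1/2}$ in $k_x$, which is integrable. Modes with nonzero Matsubara frequency are regular at the roton. The only divergence comes from the static modes near $\pm q\hat{\bf y}$. It produces Eq.~(\ref{melt}), which is of order $wGL$. For $T\gg q^2$, the regular part grows as $wG\,(T/q^2)^{9/4}$ and becomes the leading term of $\Theta$.

\section{\label{app:conv}Convergence of Eq.~(\ref{Theta})}

Since $0\le nB\le M$, the operator $Q=nM^{-1/2}BM^{-1/2}$ satisfies $0\le Q\le1$. Hence $n^2|B_{ij}|^2=x_ix_j|Q_{ij}|^2$, with $\sum_j|Q_{ij}|^2\le1$.

The function $p(x)=\sum_{\ell\ge1}e^{-\ell\sqrt x/T}/(2T\sqrt x)$ is positive, decreasing and convex. For $x_j\ge x_i$, writing $x_j=(x_j-x_i)+x_i$ gives
\begin{equation}
x_ix_j\frac{p(x_i)-p(x_j)}{x_j-x_i}\le x_ip(x_i)+x_i^2|p'(x_i)|=R(E_i/T),
\end{equation}
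where
\begin{equation}
R(t)=\frac34\,\frac{t}{e^t-1}+\frac{t^2}{16\sinh^2(t/2)} .
\end{equation}
The function $R$ decreases from $R(0)=1$ and decays exponentially. Using the symmetry between $i$ and $j$, together with $E_j\ge k^2/2+j$, we find
\begin{equation}
\frac{n^2\Theta}{T}\le2\sum_{j\ge0}\int\frac{d{\bf k}}{(2\pi)^2}\,R\!\left(\frac{k^2/2+j}{T}\right)<\infty .
\end{equation}
The bound holds for the integrand at each ${\bf k}$ and is independent of $n$. It justifies differentiating Eq.~(\ref{f}) under the integral for $n>0$. Each term of Eq.~(\ref{Theta}) is continuous and increasing in $T$, so the same bound shows that $\Theta$ is continuous in $T$.

\section{\label{app:low}Technical details of the low-temperature expansion}

The branches $j\ge1$ have $E_j\ge1$, and their contribution is exponentially small for $T\ll1$. Since $|e^{-k|z-z'|}-1|\le k|z-z'|$, Eq.~(\ref{W}) gives $nW=bk\cos^2\vartheta\,[P_0+O(k)]$, where $P_0$ projects on $\chi_0$. Mixing with the excited axial states changes $E_0^2$ only by $O(k^6\cos^4\vartheta)$. Therefore
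\begin{equation}
E_0^2=k^4/4+bk^3\cos^2\vartheta\,[1+O(k)] .
\end{equation}
Thermal momenta obey $k\lesssim T^{1/2}$, so dropping the $O(k)$ term causes a relative error $O(T^{1/2})$.

For the dispersion of Eq.~(\ref{E0}), the Mellin representation of the logarithm gives
\begin{equation}
f=-\frac{1}{2\pi i}\int d\sigma\;\Gamma(\sigma)\,\zeta(\sigma+1)\,T^{\sigma+1}Z(\sigma),
\end{equation}
where $Z(\sigma)=\int d{\bf k}\,E_0^{-\sigma}/(2\pi)^2$ and the contour is a vertical line with $1<{\rm Re}\,\sigma<5/4$. With the substitution $k=4bt\cos^2\vartheta$, the radial and angular integrals are both beta functions, and
\begin{equation}
Z=\frac{2^{3-3\sigma}\,\Gamma(2-\frac{3\sigma}{2})\,\Gamma(2\sigma-2)\,\Gamma(\frac52-2\sigma)}{\pi^{3/2}\,b^{2\sigma-2}\,\Gamma(\frac\sigma2)\,\Gamma(3-2\sigma)} .
\end{equation}
As a check, the residue at $\sigma=1$ is $1/(2\pi)$, the density of states of free particles.

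We now move the contour to the right. The first poles are at $\sigma=5/4$, $4/3$ and $7/4$. Near the first two,
\begin{align}
Z&\simeq\frac{2^{1/4}\,\Gamma(1/8)}{4\pi^{3/2}\,\Gamma(5/8)}\,\frac{b^{-1/2}}{5/4-\sigma},\\
Z&\simeq-\frac{2\,\Gamma(5/6)}{\pi^{3/2}\,\Gamma(1/3)}\,\frac{b^{-2/3}}{4/3-\sigma},
\end{align}
respectively. These give the two terms of Eq.~(\ref{flow}). The third pole and the $O(k)$ correction both contribute at order $T^{11/4}$.

\end{document}
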